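\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{shuffle}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sh}{\shuffle}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Duality and derivation relations]{Duality and derivation relations\\ for ($q$-)multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{multiple zeta values, $q$-analogues, duality, dual product, derivation relations, Hoffman--Ohno relation}
\subjclass[2020]{11M32, 16T05, 05A30}

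\begin{abstract}
Ebrahimi-Fard, Manchon and Singer wrote the derivation of order two as the difference between Zudilin's dual product and the quasi-shuffle product. We extend their identity to every even order, and we determine all orders and weights in which the derivation relations follow from duality and the quasi-shuffle product. For order $n$ and words of weight $k$ this is the case if and only if $n$ is even or $k\in\{2,4\}$. The corresponding classification of derivations is obtained for the Bradley--Zhao $q$-model. We also construct a self-dual real character of the quasi-shuffle algebra which satisfies the derivation relations of all orders except the first.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For positive integers $k_1,\ldots,k_r$ with $k_1\ge2$, the series
\[
 \zeta(k_1,\ldots,k_r):=\sum_{m_1>\cdots>m_r>0}\frac1{m_1^{k_1}\cdots m_r^{k_r}}
\]
is called a \emph{multiple zeta value} (MZV). Two of the simplest properties of these numbers are the \emph{quasi-shuffle relations}, obtained by multiplying the series, and \emph{duality}, of which $\zeta(3)=\zeta(2,1)$ is the first case. Zudilin \cite{Zudilin} combined the two by conjugating the quasi-shuffle product $*$ with the duality involution $\tau$. The result is the \emph{dual product}
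\[
 u\sq v:=\tau\big(\tau(u)*\tau(v)\big).
\]

The \emph{derivation relations} $\zeta(\partial_n(w))=0$, $n\ge1$, are less immediate. Order one is Hoffman's relation, which Hoffman and Ohno \cite{HO} expressed through the shuffle product as $\partial_1(w)=z_1\sh w-z_1*w$. Ihara, Kaneko and Zagier \cite{IKZ} obtained all orders from the regularized double shuffle relations, and also from Ohno's relations. Another source is Kawashima's relations \cite{Tanaka}; see \cite{HMSW} for the known inclusions among these families. Bradley \cite{Bradley} proved the derivation relations for a $q$-analogue of MZVs, and Takeyama \cite{Takeyama} deduced this from $q$-double shuffle relations.

Each of these proofs uses more than duality and the quasi-shuffle product. In order two nothing more is needed, since Ebrahimi-Fard, Manchon and Singer \cite[Theorem 4.4]{EMS} found the Hoffman--Ohno type identity
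\begin{equation}\label{eq:EMS}
 \partial_2(w)=z_2\sq w-z_2*w .
\end{equation}
Later work on duality and derivations concerns the opposite implication. Kawasaki and Tanaka \cite{KT} and Li \cite{Li} deduced certain duality relations from the derivation relations, and Kimura \cite{Kimura} studied the intersection of the two linear spans. We know of no extension of \eqref{eq:EMS} to a higher order.

\smallskip

In this paper we find out exactly how far \eqref{eq:EMS} extends. We say that a relation \emph{follows from duality and the quasi-shuffle product} if it lies in the ideal $I$ that the elements $w-\tau(w)$ generate in the quasi-shuffle algebra of convergent words.

Firstly, we show that \eqref{eq:EMS} is the coefficient of $t$ in the identity
\[
 \frac1{1-tz_2}\sq w=\frac1{1-tz_2}*\exp\Big(\sum_{n\ge1}\frac{(-1)^{n-1}}{n}\,t^n\partial_{2n}\Big)(w)
\]
(Theorem \ref{theo:identity}). It yields a closed formula for every $\partial_{2n}$ in terms of $*$ and $\sq$.

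Secondly, we prove that there is no such extension to any odd order. Our main result (Theorem \ref{theo:main}) states that for the span $\fh^0_k$ of the convergent words of weight $k\ge2$,
\[
 \partial_n(\fh^0_k)\subset I\quad\Longleftrightarrow\quad n\text{ is even or }k\in\{2,4\}.
\]
The obstruction is an explicit linear form, built from the first entry of an index and the first entry of its dual. Both the identity and the linear form admit a deformation parameter. For the Bradley--Zhao $q$-model they show that the combinations of the $\partial_n$ which follow from duality and the quasi-shuffle product are spanned by the operators $\sum_i\binom ji\partial_{j+i}$, $j\ge1$ (Theorem \ref{theo:q}).

Membership in $I$ is tested by self-dual characters with values in arbitrary commutative $\bQ$-algebras. In order one we show that real values already suffice. There is a self-dual character $\zeta^\sharp$ with values in $\bR$ which satisfies the derivation relations of all orders $n\ge2$, while
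\[
 \zeta^\sharp(3,1)+\zeta^\sharp(2,2)-\zeta^\sharp(4)=\pi^4
\]
(Theorem \ref{theo:real}). We do not decide whether an odd order $n\ge3$ can also fail for a character with values in a field.

\smallskip

Section \ref{sect:words} fixes the notation and recalls the results that we use. The identity and the linear form are the subject of Section \ref{sect:dual}. They are applied to MZVs in Section \ref{sect:MZV} and to $q$-MZVs in Section \ref{sect:q}. Section \ref{sect:real} contains the construction of $\zeta^\sharp$.

\section{Background on words and derivations}\label{sect:words}

Let $\fh:=\bQ\langle x,y\rangle$; our letters $x,y$ are the letters $x_0,x_1$ of \cite{EMS}. The \emph{weight} of a word is its length, and its \emph{depth} is the number of letters $y$ in it. We put
\[
 z:=x+y,\qquad z_k:=x^{k-1}y,\qquad \fh^1:=\bQ\oplus\fh y,\qquad \fh^0_+:=x\fh y,\qquad \fh^0:=\bQ\oplus\fh^0_+ .
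\]
The weight $k$ part of $\fh^0$ is $\fh^0_k$. The anti-automorphism $\tau$ of $\fh$ which exchanges $x$ and $y$ preserves $\fh^0$. Powers and inverses refer to concatenation unless we indicate otherwise.

For $\hbar\in\bQ$, the quasi-shuffle product $*_\hbar$ on $\fh^1$ has unit $1$ and satisfies
\begin{equation}\label{eq:qs}
 z_mu*_\hbar z_nv=z_m(u*_\hbar z_nv)+z_n(z_mu*_\hbar v)+(z_{m+n}+\hbar z_{m+n-1})(u*_\hbar v).
\end{equation}
It is commutative and associative, it also obeys the mirror image of this recursion, and $\fh^0$ is a subalgebra \cite{Hoffman,HI}. On $\fh^0$ we set $u\sq_\hbar v:=\tau(\tau(u)*_\hbar\tau(v))$. The index $\hbar$ is dropped from the products when its value is clear.

Let $I_\hbar$ be the ideal of $(\fh^0,*_\hbar)$ generated by $(\Id-\tau)(\fh^0)$. By definition
\begin{equation}\label{eq:congr}
 u\sq_\hbar v\equiv u*_\hbar v \pmod{I_\hbar}.
\end{equation}
The ideal $I_\hbar$ is contained in
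\[
 N_\hbar:=(\Id-\tau)(\fh^0)+\fh^0_+*_\hbar\fh^0_+ ,
\]
the span of the duality relations and of all products.

For $f\in\bQ[Z]$, let $\partial_f$ be the derivation of $\fh$, with respect to concatenation, such that
\[
 \partial_f(x)=xf(z)y,\qquad \partial_f(y)=-xf(z)y .
\]
For $f=Z^{n-1}$ this is the usual derivation $\partial_n$. Each $\partial_f$ kills $z$, preserves $\fh^0$, and satisfies $\tau\partial_f=-\partial_f\tau$. These derivations commute with each other, because
\[
 \partial_f\partial_g(x)=xzf(z)g(z)y-xf(z)xg(z)y-xg(z)xf(z)y
\]
is symmetric in $f$ and $g$.

As usual, $\zeta(z_{k_1}\cdots z_{k_r}):=\zeta(k_1,\ldots,k_r)$ defines a character of $(\fh^0,*_0)$, and it vanishes on $I_0$. We denote the shuffle product on $\fh$ by $\sh$, and we need the following result.

\begin{theorem}[\cite{IKZ}]\label{theo:IKZ}
Let $\Delta_t:=\exp\big(\sum_{n\ge1}(-t)^n\partial_n/n\big)$. For every $w\in\fh^0$,
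\[
 \frac1{1-ty}*_0w=\frac1{1-ty}\sh\Delta_t(w).
\]
\end{theorem}

In Sections \ref{sect:MZV} and \ref{sect:real} we take transposes with respect to the pairing $\langle\cdot,\cdot\rangle$ for which the words are orthonormal. We use the following standard facts.
\begin{itemize}
\item The transpose $\Delta_*$ of $*_0$ is multiplicative for concatenation, and
\[
 G(s):=1+\sum_{k\ge1}z_ks^{-k}=1+(s-x)^{-1}y
\]
is group-like for $\Delta_*$. The group-like series are the generating series of the characters of $(\fh^1,*_0)$. They form a group under concatenation.
\item Let $\mathsf l$ be the transpose of left multiplication by $y$. It is a derivation of $(\fh^1,*_0)$ and it kills $\fh^0$.
\item Let $\epsilon_y$ be the derivation of $\fh$ with $\epsilon_y(x)=0$ and $\epsilon_y(y)=1$. Its transpose is $w\mapsto y\sh w$. The derivation $\epsilon_x$ is defined by exchanging the roles of the letters.
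\end{itemize}
Finally, $\pr\colon\fh\to\fh^1$ is the projection with kernel $\fh x$. It commutes with left multiplication by elements of $\fh^1$.

\section{The dual product and derivations}\label{sect:dual}

In this section $\hbar\in\bQ$ is arbitrary.

\subsection{A Hoffman--Ohno type identity in all even orders}

We put
\[
 E:=\frac1{1-tz_2},\qquad g(Z):=1+tZ(Z+\hbar),\qquad f_j(Z):=Z^{j-1}(Z+\hbar)^j\quad(j\ge1).
\]
For $\hbar=0$ we have $\partial_{f_j}=\partial_{2j}$.

\begin{theorem}\label{theo:identity}
Let $\Theta:=\exp\big(\sum_{j\ge1}(-1)^{j-1}t^j\partial_{f_j}/j\big)$. For every $w\in\fh^0$,
\begin{equation}\label{eq:identity}
 E\sq_\hbar w=E*_\hbar\Theta(w).
\end{equation}
In particular, $\partial_{f_j}(\fh^0)\subset I_\hbar$ for all $j\ge1$.
\end{theorem}

As in the proof of Theorem \ref{theo:IKZ} in \cite{IKZ}, we turn multiplication by a geometric series into an automorphism of $\fh[[t]]$. The next lemma is also essentially contained in that paper.

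\begin{lemma}\label{lem:flow}
We have $\Theta(z)=z$ and $\Theta(x)=x\big(1+t(z+\hbar)x\big)^{-1}g(z)$.
\end{lemma}

\begin{proof}
The first assertion is clear. Note that $\Theta=\exp(\partial_f)$, where $Zf(Z)=\log g(Z)$. The series $X(s):=\exp(s\partial_f)(x)$ is the only solution in $\fh[s][[t]]$ of
\[
 X'=Xf(z)(z-X),\qquad X(0)=x .
\]
Let $K$ be the series $(g(Z)^s-1)/Z$ evaluated at $z$, so that $K'=g(z)^sf(z)$. Then $\widetilde X:=x(1+Kx)^{-1}g(z)^s$ satisfies $\widetilde X(0)=x$ and
\[
 \widetilde X'=-\widetilde Xf(z)\widetilde X+\widetilde Xf(z)z .
\]
Hence $X=\widetilde X$. Now take $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:identity}]
Insert $E=1+tz_2E$ into \eqref{eq:qs}. For $w\in\fh^1$ this gives
\[
 (1-tz_2)(E*z_nw)=\big(z_n+tz_{n+2}+t\hbar z_{n+1}\big)(E*w)=g(x)z_n(E*w).
\]
By induction on the depth, $E*w=E\,\alpha(w)$, where $\alpha$ is the automorphism with
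\[
 \alpha(x)=x,\qquad \alpha(y)=g(x)yE .
\]
Since $\tau(E)=E$, we get $E\sq w=\beta(w)E$ for $w\in\fh^0$, where $\beta:=\tau\alpha\tau$ is again an automorphism. Thus \eqref{eq:identity} will follow from
\begin{equation}\label{eq:aut}
 \alpha\Theta(w)=E^{-1}\beta(w)E\qquad(w\in\fh).
\end{equation}
Both sides are multiplicative, so we only have to check the generators $c:=z+\hbar$ and $x$.

\begin{itemize}
\item The generator $c$. From $(x+\hbar)(1-txy)+g(x)y=c$ we obtain $\alpha(c)=cE$, and therefore $\beta(c)=Ec$. Both sides of \eqref{eq:aut} equal $cE$.
\item The generator $x$. We have $\beta(x)=Exg(y)$, so the right-hand side is $xg(y)E$. Since $g(z)=1+tc(c-\hbar)$, Lemma \ref{lem:flow} gives
\[
 \alpha\Theta(x)=x(1+tcEx)^{-1}\big(1+tcE(cE-\hbar)\big).
\]
Using $z+t\hbar xy=xg(y)+E^{-1}y$, we compute
\begin{align*}
 \big(1+tcE(cE-\hbar)\big)E^{-1}&=1-txy+tcE(z+t\hbar xy)\\
 &=1-txy+tcy+tcExg(y)\\
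 &=(1+tcEx)\,g(y).
\end{align*}
Hence the left-hand side is $xg(y)E$ as well.
\end{itemize}

This proves \eqref{eq:identity}. Together with \eqref{eq:congr} it shows that $E*(\Theta(w)-w)\in I_\hbar[[t]]$. The series $E$ is invertible for $*$, so $\Theta-\Id$ maps $\fh^0[[t]]$ into $I_\hbar[[t]]$. The same then holds for $\log\Theta$, which is the last assertion.
\end{proof}

\subsection{A linear form vanishing on both products}

Let $\xi$ be an indeterminate and $\eta:=-\xi-\hbar$. We denote by $\iota$ the involution of the ring $\bQ[\xi]$ which exchanges $\xi$ and $\eta$. Let $\chi\colon\fh\to\bQ[\xi]$ be the concatenation morphism with $\chi(x)=\xi$ and $\chi(y)=\eta$.

Suppose that a word $w\in\fh^0_+$ begins with exactly $a$ letters $x$ and ends with exactly $b$ letters $y$. Thus $a+1$ and $b+1$ are the first entries of the corresponding index and of its dual. We define
\begin{equation}\label{eq:psi}
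 \psi(w):=(a\eta-\xi)(b\xi-\eta)\,\chi(w),
\end{equation}
and we extend $\psi$ linearly to $\fh^0$ with $\psi(1):=0$.

\begin{proposition}\label{prop:psi}
The map $\psi$ has the following properties.
\begin{enumerate}[a)]
\item It vanishes on $\fh^0_+*_\hbar\fh^0_+$, and $\psi\circ\tau=\iota\circ\psi$. Consequently $\Psi:=\psi+\iota\circ\psi$ vanishes on $N_\hbar$.
\item Let $f\in\bQ[Z]$ with $f(-\hbar)=0$, and put $F(Z):=Zf(Z)$. Then
\[
 \psi(\partial_f(w))=\big(F(\eta)-F(\xi)\big)\,\psi(w)\qquad(w\in\fh^0).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
a) The involution $\tau$ exchanges $a$ and $b$, and $\chi\circ\tau=\iota\circ\chi$. This gives $\psi\circ\tau=\iota\circ\psi$.

To treat products, we start from
\begin{equation}\label{eq:letters}
 \chi(z_{m+n}+\hbar z_{m+n-1})=-\chi(z_m)\chi(z_n).
\end{equation}
By \eqref{eq:qs} and induction, $\chi$ is therefore a character of $(\fh^1,*)$. Let $\theta:=\xi\eta\,d/d\xi$, so that $\theta(\chi(z_m))=((m-1)\eta-\xi)\chi(z_m)$. Define a linear map on $\fh y$ by
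\[
 \varphi(z_mu):=\theta(\chi(z_m))\,\chi(u)\qquad(u\in\fh^1).
\]
From \eqref{eq:qs}, \eqref{eq:letters} and the Leibniz rule we get
\[
 \varphi(z_mu*z_nv)=\Big(\theta(\chi(z_m))\chi(z_n)+\chi(z_m)\theta(\chi(z_n))-\theta\big(\chi(z_m)\chi(z_n)\big)\Big)\chi(u)\chi(v)=0 .
\]
(For $\hbar=0$ this is the primitivity of the noncommutative power sums of \cite{GKLLRT}.)

Let $\mathsf r\colon\fh^1\to\fh^1$ delete a final block $z_1$ and kill all other words in the $z_k$. It preserves $\fh^0_+$, and the mirror image of \eqref{eq:qs} gives
\[
 \mathsf r(u*v)=\mathsf r(u)*v+u*\mathsf r(v)+\hbar\,\mathsf r(u)*\mathsf r(v).
\]
Hence every $\varphi\circ\mathsf r^l$ vanishes on $\fh^0_+*\fh^0_+$. For a word $w$ as in \eqref{eq:psi}, the value $\eta^l\varphi(\mathsf r^lw)$ is $(a\eta-\xi)\chi(w)$ if $l<b$, and it is zero if $l\ge b$. On $\fh^0_+$ we therefore have
\[
 \psi=\xi\sum_{l\ge0}\eta^l\,\varphi\circ\mathsf r^l-\eta\,\varphi ,
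\]
and a) follows.

b) Consider the representation $\rho$ of $\fh$ given by
\[
 \rho(x)=X:=\begin{pmatrix}\xi&\xi&0\\0&\xi&0\\0&0&0\end{pmatrix},\qquad
 \rho(y)=Y:=\begin{pmatrix}0&0&0\\0&\eta&\eta\\0&0&\eta\end{pmatrix}.
\]
For a word $w$ as in \eqref{eq:psi} we have
\begin{equation}\label{eq:rho}
 \rho(w)=\chi(w)\,(a,1,0)^{T}(0,1,b).
\end{equation}
Indeed, this is immediate for $w=x^ay^b$, and the formula is stable under concatenation. Thus $\psi(w)=\mathbf u\,\rho(w)\,\mathbf v$ on $\fh^0_+$, where $\mathbf u:=(\eta,-\xi,0)$ and $\mathbf v:=(0,-\eta,\xi)^T$.

The matrix $C:=X+Y$ is upper triangular with diagonal $(\xi,-\hbar,\eta)$. So $f(C)$ is upper triangular and its central entry is zero. The first column of $Y$ and the last row of $X$ vanish, and it follows that $Yf(C)X=0$. Hence
\[
 \rho(\partial_f(x))=Xf(C)Y-Yf(C)X=[X,F(C)].
\]
Since also $\rho(\partial_f(z))=0=[C,F(C)]$, we obtain $\rho(\partial_f(w))=[\rho(w),F(C)]$ for all $w$.

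Finally,
\[
 \mathbf uC=\xi\mathbf u-\xi\eta\,(0,0,1),\qquad C\mathbf v=\eta\mathbf v-\xi\eta\,(1,0,0)^T .
\]
The vectors $(0,0,1)$ and $(1,0,0)^T$ are a left and a right eigenvector of $C$, and both are annihilated by the matrices \eqref{eq:rho}. Therefore $\mathbf uF(C)\rho(w)=F(\xi)\mathbf u\rho(w)$ and $\rho(w)F(C)\mathbf v=F(\eta)\rho(w)\mathbf v$ for $w\in\fh^0_+$. This proves b).
\end{proof}

\section{Application to MZVs}\label{sect:MZV}

In this section $\hbar=0$.

\subsection{Classification by order and weight}

Let $s_0:=1$. For $i\ge1$, let $s_i$ be the sum of all words $z_{2j_1}\cdots z_{2j_r}$ of weight $2i$.

\begin{theorem}\label{theo:main}
Let $n\ge1$ and $k\ge2$. Then $\partial_n(\fh^0_k)\subset I_0$ if and only if $n$ is even or $k\in\{2,4\}$. Moreover:
\begin{enumerate}[a)]
\item For all $m\ge1$ and $w\in\fh^0$,
\begin{equation}\label{eq:closed}
 \partial_{2m}(w)=\sum_{\substack{i+j+l=m\\ i,l\ge0,\ j\ge1}}(-1)^l\,s_i*\big(\tau(z_{2j})\sq(z_2^l*w)\big)-z_{2m}*w .
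\end{equation}
\item If $n$ is odd, then $\partial_n(w)\notin N_0$ for every convergent word $w$ of odd weight.
\end{enumerate}
\end{theorem}

\begin{remark}
For $m=1$, formula \eqref{eq:closed} is the identity \eqref{eq:EMS} of \cite{EMS}. The next case reads
\[
 \partial_4(w)=(z_2z_1z_1)\sq w-z_4*w+z_2*(z_2\sq w)-z_2\sq(z_2*w).
\]
Part b) says that the relations in question do not follow from duality even if all products are discarded.
\end{remark}

To pass from words of odd weight to words of even weight, we use the following proposition. It is proved in Subsection \ref{ssect:D}.

\begin{proposition}\label{prop:D}
There is a derivation $D$ of $(\fh^0,*)$ which lowers the weight by three, satisfies $D(z_3)=1$, and commutes with $\tau$ and with all $\partial_n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo:main}]
There are four cases.
\begin{itemize}
\item Case 1: $n$ is even. The inclusion is part of Theorem \ref{theo:identity}. To prove a), let $L$ and $L_p$ be the operators of $*$-multiplication by $\sum_{l\ge0}(-t)^lz_2^l$ and by $p:=\sum_{j\ge1}t^jz_{2j}$. Replacing $t$ by $-t$ in \eqref{eq:identity} gives
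\begin{equation}\label{eq:operators}
 \exp\Big(-\sum_{m\ge1}\frac{t^m}m\partial_{2m}\Big)=L^{-1}\tau L\tau .
\end{equation}
Under the identification of $(\fh^1,*)$ with quasi-symmetric functions \cite{Hoffman}, the elements $z_2^l$, $s_i$ and $z_{2j}$ are the elementary, complete and power sum symmetric functions in the squares of the variables. Hence $L^{-1}$ is $*$-multiplication by $\sum_it^is_i$, and Newton's identities say that $t\,dL/dt=-L_pL$. Apply $t\,d/dt$ to \eqref{eq:operators} and multiply on the right by the inverse of \eqref{eq:operators}. We find
\[
 \sum_{m\ge1}t^m\partial_{2m}=L^{-1}(\tau L_p\tau)L-L_p .
\]
Since $\tau L_p\tau(v)=\tau(p)\sq v$, this is \eqref{eq:closed}.

\item Case 2: $k\in\{2,4\}$. If $\tau(w)=w$, then $\partial_n(w)=\frac12(\Id-\tau)\partial_n(w)\in I_0$. This settles $k=2$. The space $\fh^0_4$ is spanned by $\tau$-invariant elements together with $xy^3-x^3y=\partial_2(z_2)$, and $\partial_n\partial_2(z_2)=\partial_2\partial_n(z_2)$ lies in $I_0$ by Case 1.

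\item Case 3: $n$ and $k$ are odd. We prove b). Here $\eta=-\xi$, so a word $v$ of weight $m$ and depth $d$ has
\begin{equation}\label{eq:psi0}
 \psi(v)=(-1)^{d+1}(a+1)(b+1)\,\xi^{m+2}\neq0 .
\end{equation}
In particular $\Psi=2\psi$ in the even weight $n+k$. By Proposition \ref{prop:psi} a), it suffices to show that $\psi(\partial_n(w))\ne0$ for each word $w\in\fh^0_k$.

For $n\ge3$, Proposition \ref{prop:psi} b) gives $\psi(\partial_n(w))=-2\xi^n\psi(w)\ne0$. Let $n=1$, and let $w$ have depth $d$. The Leibniz rule writes $\partial_1(w)$ as a sum of words of depth $d+1$ minus a sum of words of depth $d$. By \eqref{eq:psi0} all of these contribute with the same sign, so again $\psi(\partial_1(w))\neq0$.

\item Case 4: $n$ is odd and $k\ge6$ is even. Put $v:=z_{k-3}$ and
\[
 w:=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,z_3^{*(j+1)}*D^j(v)\in\fh^0_k .
\]
The sum is finite, and $D(w)=v$ by telescoping. Since $D$ is a derivation commuting with $\tau$, it preserves $I_0$. If $\partial_n(w)$ were in $I_0$, then so would be $D\partial_n(w)=\partial_n(v)$. This contradicts Case 3.\qedhere
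\end{itemize}
\end{proof}

\subsection{A derivation of weight $-3$}\label{ssect:D}

The operator $D$ is a known one. It is transposed to the action of the weight three element of the double shuffle Lie algebra, and it corresponds to the operator $D_3$ of Brown \cite{Brown}. Its compatibility with $*$ is a special case of a theorem of Racinet \cite{Racinet}. We verify all required properties directly.

\begin{proof}[Proof of Proposition \ref{prop:D}]
Let
\[
 \sigma:=[x,[x,y]]+[[x,y],y]=x^2y-2xyx+yx^2+xy^2-2yxy+y^2x .
\]
Let $\delta$ be the derivation of $\fh$ with $\delta(x)=[\sigma,x]$ and $\delta(y)=0$. We define $D\colon\fh\to\fh$ as the transpose of
\[
 S(w):=\delta(w)+w\sigma .
\]
Since $S(yw)=yS(w)$ and $S(wx)=S(w)x$, the map $D$ preserves $\fh^1$ and $\fh^0$. From $S(1)=\sigma$ we get $D(z_3)=1$. Every word occurring in the image of $S$ contains $x$, so $D(y^m)=0$ for all $m$.

\smallskip\noindent\emph{Step 1: duality.} We have $\tau(\sigma)=\sigma$, and a check on the letters gives $\tau\delta\tau(w)=\delta(w)+[w,\sigma]$. Hence $\tau S\tau=S$, and $D$ commutes with $\tau$.

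\smallskip\noindent\emph{Step 2: the quasi-shuffle product.} Put
\[
 A_0:=z_3+z_2z_1-2z_1z_2,\quad B_0:=z_3+z_1z_2-2z_2z_1,\quad A_1=B_1:=z_1^2-2z_2,\quad A_2=B_2:=z_1 .
\]
Then $\sigma=\sum_jA_jx^j$ and $\sigma y=\sum_jz_{j+1}B_j$. For $k\ge1$ it follows that
\[
 \delta(z_k)=[\sigma,x^{k-1}]y=\sum_{j=0}^2\big(A_jz_{k+j}-z_{k+j}B_j\big).
\]
Set $z_0:=1$ and $z_k:=0$ for $k<0$. Then the last sum vanishes for $k<0$, and for $k=0$ it equals $(3-2-1)[z_2,z_1]=0$. With $\delta_*(w):=\delta(w)+\frac13[y^3,w]$ we therefore obtain
\[
 \delta_*(G(s))=\big(A_0+\tfrac13y^3+sA_1+s^2A_2\big)G(s)-G(s)\big(B_0+\tfrac13y^3+sB_1+s^2B_2\big).
\]
Both factors in parentheses are primitive for $\Delta_*$. Indeed, the coefficients $\lambda_k$ of $s^{-k}$ in $\log G(s)$ are primitive, and
\[
 A_2=\lambda_1,\qquad A_1=-2\lambda_2,\qquad A_0+\tfrac13y^3=\lambda_3+\tfrac32[\lambda_2,\lambda_1],\qquad B_0+\tfrac13y^3=\lambda_3-\tfrac32[\lambda_2,\lambda_1].
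\]
As $G(s)$ is group-like, the identity $\Delta_*\delta_*=(\delta_*\otimes\Id+\Id\otimes\delta_*)\Delta_*$ holds on the generators $z_k$, and hence on $\fh^1$. Right multiplication by a primitive element is a coderivation too. Thus
\[
 w\longmapsto\delta_*(w)+w\big(A_0+\tfrac13y^3\big)=\pr S(w)+\tfrac13y^3w
\]
is a coderivation of $(\fh^1,\Delta_*)$. By transposition, $D+\frac13\mathsf l^3$ is a derivation of $(\fh^1,*)$. For $u\in\fh^1$ and $w\in\fh^0$ we have $\mathsf l(w)=0$ and $\mathsf l^3(u*w)=\mathsf l^3(u)*w$. Therefore
\[
 D(u*w)=D(u)*w+u*D(w)\qquad(u\in\fh^1,\ w\in\fh^0).
\]
In particular $D$ is a derivation of $(\fh^0,*)$, and $D(y^m*w)=y^m*D(w)$.

\smallskip\noindent\emph{Step 3: the derivations $\partial_n$.} Since $\epsilon_y(\sigma)=0$, the operator $\epsilon_y$ commutes with $\delta$ and with $S$. Hence $D$ commutes with shuffle multiplication by $y$, and so with shuffle multiplication by $(1-ty)^{-1}$. Applying $D$ to Theorem \ref{theo:IKZ} gives, for $w\in\fh^0$,
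\[
 \frac1{1-ty}\sh D\Delta_t(w)=\frac1{1-ty}*D(w)=\frac1{1-ty}\sh\Delta_tD(w).
\]
The series $(1-ty)^{-1}$ is invertible for $\sh$. So $D$ commutes with $\Delta_t$ on $\fh^0$, and therefore with $\log\Delta_t$.
\end{proof}

\section{Application to $q$-MZVs}\label{sect:q}

The modified Bradley--Zhao $q$-MZVs are the power series
\[
 \zeta^{\operatorname{BZ}}(z_{k_1}\cdots z_{k_r}):=\sum_{m_1>\cdots>m_r>0}\ \prod_{i=1}^r\frac{q^{(k_i-1)m_i}}{(1-q^{m_i})^{k_i}}\qquad(k_1\ge2).
\]
They define a character of $(\fh^0,*_1)$. Bradley \cite{Bradley} proved that this character is invariant under $\tau$ and vanishes on every $\partial_n(\fh^0)$. The next theorem describes which derivations are accounted for by the first of these two facts.

\begin{theorem}\label{theo:q}
For $f\in\bQ[Z]$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\partial_f$ is a linear combination of the operators $\sum_{i=0}^j\binom ji\partial_{j+i}$, $j\ge1$;
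\item $\partial_f(\fh^0)\subset I_1$;
\item $\partial_f(z_3)\in N_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Section \ref{sect:dual} with $\hbar=1$. The operators in (i) are the $\partial_{f_j}$, so (i) implies (ii) by Theorem \ref{theo:identity}. Clearly (ii) implies (iii).

Assume (iii), so that $\Psi(\partial_f(z_3))=0$. Write $f=f(-1)+f_0$ with $f_0(-1)=0$. We first evaluate at $\xi=\eta=-\frac12$, where $\Psi=2\psi$. At this point $\psi(\partial_{f_0}(z_3))=0$ by Proposition \ref{prop:psi} b), while \eqref{eq:psi} gives
\[
 \psi(\partial_1(z_3))=\psi(xyxy+x^2y^2-x^3y)=2^{-6}.
\]
Hence $f(-1)=0$. Now Proposition \ref{prop:psi} b) applies to $f$ itself, and in $\bQ[\xi]$ we get
\[
 0=\Psi(\partial_f(z_3))=\big(F(\eta)-F(\xi)\big)\big(\psi(z_3)-\iota\psi(z_3)\big).
\]
The polynomial $\psi(z_3)=(2\eta-\xi)(\xi-\eta)\xi^2\eta$ has odd degree, so it is not fixed by $\iota$. Therefore $F(\xi)=F(-\xi-1)$, which means that $F(Z)$ is a polynomial in $Z(Z+1)$. Since $F(0)=0$, the polynomial $f$ is a linear combination of the $f_j$.
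\end{proof}

\begin{remark}
The coefficient of $t$ in \eqref{eq:identity} is the $q$-analogue of \eqref{eq:EMS}:
\[
 (\partial_1+\partial_2)(w)=z_2\sq_1w-z_2*_1w .
\]
By \cite[Proposition 5.7]{EMS}, the Ohno--Okuda--Zudilin model is given on $\fh^0$ by $\zeta^{\operatorname{OOZ}}=\zeta^{\operatorname{BZ}}\circ U$ for an explicit linear automorphism $U$. Transferring $*_1$, $\tau$ and $\partial_f$ by $U$ carries Theorems \ref{theo:identity} and \ref{theo:q} over to that model, with the duality $U^{-1}\tau U$ of \cite[Theorem 5.9]{EMS}.
\end{remark}

\section{A further self-dual character}\label{sect:real}

We return to $\hbar=0$. Extend $\zeta$ to the character of $(\fh,\sh)$ which vanishes on $x$ and $y$, and let $\Phi:=\sum_w\zeta(w)w$ be its generating series. Let $\mathsf a$ be the anti-automorphism with $\mathsf a(x)=-x$ and $\mathsf a(y)=-y$. Duality and the shuffle relations give
\[
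 \tau(\Phi)=\Phi,\qquad \mathsf a(\Phi)=\Phi^{-1},\qquad \epsilon_x(\Phi)=\epsilon_y(\Phi)=0 .
\]
We abbreviate $\Gamma:=\Gamma(1+y)\in\bR[[y]]$. The regularization theorem \cite{IKZ,Racinet} states that $\Gamma^{-1}\pr(\Phi)$ is the generating series of the character of $(\fh^1,*)$ which extends $\zeta|_{\fh^0}$ and sends $z_1$ to Euler's constant.

For real $t$ with $|t|<\frac12$ we define
\[
 W_t:=\cos\pi(x+t)\;\Phi^{-1}\cos\pi y+\sin\pi(x+t)\;\Phi^{-1}\sin\pi y
\]
and
\[
 \zeta_t(w):=\cos(\pi t)\,\langle W_t^{-1},w\rangle\qquad(w\in\fh^0).
\]

\begin{theorem}\label{theo:real}
The map $\zeta^\sharp:=\zeta_0$ is a real character of $(\fh^0,*)$. It satisfies $\zeta^\sharp\circ\tau=\zeta^\sharp$ and $\zeta^\sharp\circ\partial_n=0$ for all $n\ge2$, but $\zeta^\sharp(\partial_1(z_3))=\pi^4$.
\end{theorem}

The proof uses the group-like series
\[
 M(s):=\lim_{N\to\infty}N^{-y}\,G(s+N)G(s+N-1)\cdots G(s-N)\,N^{y}\qquad(s\notin\bZ),
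\]
whose coefficients are regularized multitangent functions. The next lemma is a generating series form of Bouillot's reduction of these functions to monotangents \cite{Bouillot}; compare \cite{Hirose,KXY}. We prove it in the normalization that we need.

\begin{lemma}\label{lem:M}
The limit $M(s)$ exists, and
\[
 M(s)=\Gamma^{-1}\big(\cos\pi y+\Phi\,\cot\pi(s-x)\;\Phi^{-1}\sin\pi y\big)\Gamma .
\]
\end{lemma}

\begin{proof}
All limits and estimates are meant coefficientwise. Put
\[
 P(s):=\lim_{N\to\infty}N^{-y}G(s+N)\cdots G(s+1),\qquad Q(s):=\lim_{N\to\infty}G(s-1)\cdots G(s-N)N^y .
\]
The finite products defining $P$ are characters of $(\fh^1,*)=\fh^0[z_1]$. Their values on $\fh^0$ are truncated Hurwitz multiple zeta series, and their value on $z_1$ is $\sum_{n\le N}(s+n)^{-1}-\log N$. So $P$ exists and is meromorphic, with poles only at negative integers. From $yG(s-n)=\mathsf a(G(n-s))y$ we see that $Q$ exists as well, and that
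\[
 yQ(s)=\mathsf a(P(-s))\,y .
\]
Hence $M(s)=P(s)G(s)Q(s)$. This equals both $P(s-1)Q(s)$ and $P(s)Q(s+1)$, so $M$ has period one.

Let $\operatorname{Im}s\to\pm\infty$ with $|\operatorname{Re}s|\le1$. The value of $P(s)$ on $z_1$ is $-\log s+O(|s|^{-1})$, and its values on $\fh^0_+$ are $O(|s|^{-2/3})$. Therefore $P(s)=s^{-y}+O(|s|^{-1/2})$ and $Q(s)=(-s)^y+O(|s|^{-1/2})$. It follows that $M(s)\to e^{\mp\pi iy}$.

Next write $\Phi=\sum_{j\ge0}\Phi_jx^j$, where the $\Phi_j$ are series of words in $\fh^1$. The relation $\epsilon_x(\Phi)=0$ means that $\epsilon_x(\Phi_j)=-(j+1)\Phi_{j+1}$. We have $P'=-\epsilon_x(P)$, because $G$ satisfies this equation, and $P(0)=\Gamma^{-1}\Phi_0$ by the regularization theorem. Near $s=0$ we thus have $P(s)=\Gamma^{-1}\sum_j\Phi_js^j$.

The principal part of $s^m(s-x)^{-1}$ at $s=0$ is $x^m(s-x)^{-1}$. The principal part of $M$ is that of $P(s)(s-x)^{-1}\mathsf a(P(-s))y$, and so it equals
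\[
 \Gamma^{-1}\Phi\,(s-x)^{-1}\,\Phi^{-1}\frac{y}{\Gamma(1-y)}=\Gamma^{-1}\Phi\,\frac1{\pi(s-x)}\,\Phi^{-1}\sin(\pi y)\,\Gamma .
\]
The two sides of the asserted formula are therefore periodic, with the same principal parts and the same limits at $\pm i\infty$. They agree by Liouville's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:real}]
By Lemma \ref{lem:M} we have $M(\frac12-t)=\Gamma^{-1}\Phi\,(\cos\pi(x+t))^{-1}W_t\,\Gamma$. Equivalently,
\[
 M(\tfrac12-t)^{-1}\,\Gamma^{-1}\Phi=\Gamma^{-1}W_t^{-1}\cos\pi(x+t).
\]
Applying $\pr$ gives
\begin{equation}\label{eq:grouplike}
 M(\tfrac12-t)^{-1}\,\Gamma^{-1}\pr(\Phi)=\cos(\pi t)\,\Gamma^{-1}\pr(W_t^{-1}).
\end{equation}
The left-hand side is group-like. On the right, the factor $\Gamma^{-1}$ does not affect the coefficients of words in $\fh^0$. Hence each $\zeta_t$ is a character of $(\fh^0,*)$, and
\begin{equation}\label{eq:depthone}
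 \zeta_t(z_k)=\zeta(k)-\sum_{m\in\bZ}\big(m+\tfrac12-t\big)^{-k}\qquad(k\ge2).
\end{equation}
Since $\tau(W_0)=W_0$, the character $\zeta^\sharp$ is invariant under $\tau$.

Now let $r$ be a formal variable, $e:=(1-ry)^{-1}$, and $w\in\fh^0$. We have $\mathsf l(e*w)=r\,(e*w)$. So left multiplication by $\Gamma$ multiplies the pairing with $e*w$ by $\Gamma(1+r)$, independently of $w$. As \eqref{eq:grouplike} is group-like, we obtain
\[
 \langle W_t^{-1},e*w\rangle=\langle W_t^{-1},e\rangle\,\zeta_t(w)=\frac{\zeta_t(w)}{\cos\pi(t-r)} .
\]
In the last step we substituted $x=0$ and $y=r$ in $W_t$.

The derivation $\partial/\partial t+\epsilon_y$ kills $W_t$, and hence $W_t^{-1}$. Thus $W_t^{-1}=\exp(r\epsilon_y)(W_{t+r}^{-1})$. The transpose of $\exp(r\epsilon_y)$ is shuffle multiplication by $e$, so Theorem \ref{theo:IKZ} yields
\[
 \langle W_t^{-1},\Delta_r(w)\rangle=\langle W_{t+r}^{-1},e\sh\Delta_r(w)\rangle=\langle W_{t+r}^{-1},e*w\rangle=\frac{\zeta_{t+r}(w)}{\cos\pi t}.
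\]
This says that $\zeta_t\circ\Delta_r=\exp(r\,d/dt)\,\zeta_t$. Taking logarithms of the two operators, we find
\[
 \zeta_t\circ\partial_1=-\frac{d}{dt}\zeta_t,\qquad \zeta_t\circ\partial_n=0\quad(n\ge2).
\]
Finally, \eqref{eq:depthone} gives $\zeta^\sharp(\partial_1(z_3))=3\sum_{m\in\bZ}(m+\frac12)^{-4}=\pi^4$.
\end{proof}

\begin{remark}
Theorem \ref{theo:real} shows that $\partial_1(z_3)$ is not even nilpotent modulo $I_0$. For odd $n\ge3$, Theorem \ref{theo:main} shows that $\partial_n(z_3)$ is non-zero modulo $I_0$. Whether it is nilpotent is left open.
\end{remark}

\end{document}
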